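\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pl}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\begin{document}
\title{Many point massive particles in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that, with analytic regularization, the Schwarzschild metric in isotropic coordinates solves Einstein's equations with the $\dl$-type source of one particle at rest. For several particles, initial data and approximate solutions are known. We prove that the complete Hamiltonian system of Einstein's and geodesic equations has an exact solution on $\R^4$ for any number of point particles with arbitrary positive masses, initial positions and momenta. Off the world lines, the metric is nondegenerate and is the whole maximal Cauchy development of its initial data. We describe an explicit class of fields for which the nonlinear equations are defined, and prove geometric uniqueness for positive lapse. In this class, the equations of motion of the particles follow exactly from the vacuum equations around them, and they reproduce Newton's force for distant particles released from rest. The only static solution is the Schwarzschild one.
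\end{abstract}

\section{Introduction}
The subject of this article is the $n$-body problem in its literal form: to solve Einstein's equations with the energy-momentum tensor of $n$ point particles together with the geodesic equations for the same particles.

For one particle at rest, a solution was given by Katanaev \cite{Kat}. He proved that the Schwarzschild metric in isotropic coordinates satisfies the Hamiltonian field equations with a $\dl$-type source if powers of the radius are defined by analytic continuation. Three difficulties remained in that work. The class of fields for which the equations make sense, and uniqueness in it, were left open. The geodesic equation held only after an averaging justified on physical grounds. Finally, the metric degenerates on a sphere, where geodesics are incomplete.

We remove the restrictions to one particle, to static fields and to spherical symmetry. Our main result, Theorem \ref{tmain}, is that the full system has a solution on $\R^4$ for all positive masses, distinct positions and initial momenta. No parameter is assumed small. The metric is nondegenerate off the world lines, and every other solution in our class with positive lapse and the same Cauchy data is isometric to a part of it. As in \cite{Kat}, each particle lies at an asymptotically flat infinity of its own.

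The proof rests on the fact that the nonintegrable terms in the equations are bilinear in two functions: the conformal factor, and its product with the lapse. This allows us to define and compute them for an explicit class of fields. It turns out that the vacuum equations off the particles imply all the remaining equations, including conservation of the masses and the geodesic equations (Theorem \ref{tdyn}). We then find initial data with prescribed masses and slice their development so that it stays in the class for all time.

Let us describe the closest earlier work. Arnowitt, Deser and Misner smeared the source and found a trivial limit for a neutral particle \cite{ADM60}; this differs from analytic regularization, as explained in \cite{Kat}. Vacuum initial data with several asymptotic ends, or punctures, were constructed in \cite{BL,BY,BB,DF}. Jaranowski and Sch\"afer obtained the two-body Brill--Lindquist data \cite{JS00} and their initial lapse \cite{JS02} from $\dl$-sources, and Tonita considered distributional sources for Bowen--York data \cite{Ton}. These results concern one moment of time. The dynamics of $\dl$-sources has been treated in post-Newtonian expansions \cite{SJ}, in a truncated system \cite{FJS}, and in perturbation theory in a small mass \cite{MPU}. Preservation of the puncture form under evolution was argued, without proof, in \cite{Alc}. The idea of obtaining equations of motion from surface integrals is due to Einstein, Infeld and Hoffmann \cite{EIH}. We know of no earlier exact solution of the full system with $n\ge2$ neutral point masses in four dimensions.

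\section{Point masses in General Relativity}\label{sdef}
Consider particles $A=1,\dots,n$ with masses $m_A>0$, distinct positions $q_A\in\R^3$ and momenta $p_A$. As in \cite{Kat}, we use the Hamiltonian formulation \cite{ADM62} and put the shift to zero after variation:
\[
 ds^2=N^2dt^2-\g_{ij}dx^idx^j,\qquad i,j=1,2,3 .
\]
The metric $\g_{ij}$ is positive definite. Its volume element, covariant derivative, scalar curvature and Einstein tensor are $\sqrt\g$, $D_i$, $R$ and $G_{ij}$. The field momentum is $P^i{}_j=-\sqrt\g\,(K^i{}_j-\dl^i_jK^k{}_k)$, where $K_{ij}$ is the extrinsic curvature. Put $P:=P^i{}_i$, $\dl_A:=\dl(x-q_A)$, and
\begin{gather*}
 E_A:=\sqrt{m_A^2+\g^{ij}p_{Ai}p_{Aj}},\qquad
 Q:=\frac1{\sqrt\g}\Big(P^i{}_jP^j{}_i-\frac12P^2\Big),\\
 S^i{}_j:=\sqrt\g\,\big(D^iD_jN-\dl^i_jD^kD_kN-NG^i{}_j\big).
\end{gather*}
Einstein's and geodesic equations are
\begin{align}
 \sqrt\g R-Q&=16\pi\sum_AE_A\dl_A, \label{eham}\\
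 -2D_iP^i{}_j&=16\pi\sum_Ap_{Aj}\dl_A, \label{emom}\\
 \dot\g^{ij}&=-\frac{2N}{\sqrt\g}\Big(P^{ij}-\frac12\g^{ij}P\Big),\label{egam}\\
 \dot P^i{}_j&=S^i{}_j+\frac12NQ\dl^i_j
   +8\pi\sum_A\frac{N\g^{ik}p_{Ak}p_{Aj}}{E_A}\dl_A, \label{epdot}\\
 \dot q_A^i&=\frac{N\g^{ij}p_{Aj}}{E_A}\Big|_{q_A},\qquad
 \dot p_{Ai}=-\pl_i(NE_A)\big|_{q_A}. \label{egeo}
\end{align}
Equation (\ref{epdot}) is written with mixed indices. This is a stronger requirement than the form with upper indices used in \cite{Kat}, where an extra factor $\g^{ij}$ annihilates $\dl$-functions.

We now describe the class of fields. Let $\Sigma:=\R^3\setminus\{q_1,\dots,q_n\}$ and
\[
 \psi:=(\det\g_{ij})^{1/12},\qquad h_{ij}:=\psi^{-4}\g_{ij},\qquad \chi:=N\psi .
\]
When working near one particle, we place it at the origin, drop the label $A$, and write $r:=|x|$, $\nu_i:=x_i/r$. Smooth fields $(\g_{ij},P^i{}_j,N)$ on $\R\times\Sigma$ are called \emph{admissible} if near each particle
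\begin{equation}\label{eadm}
\begin{gathered}
 \psi=\frac ar+u,\qquad \chi=\frac br+v,\qquad \pl^ku,\ \pl^kv=O(1),\\
 \pl^k(h_{ij}-\dl_{ij})=O(r^{3-k}),\qquad P^i{}_j=O(r^{-2}),\qquad P=O(r^{-1}),
\end{gathered}
\end{equation}
and at infinity
\begin{equation}\label{einf}
 \pl^k(\g_{ij}-\dl_{ij}),\ \pl^k(N-1)=O(|x|^{-1-k}),\qquad P^i{}_j=O(|x|^{-2}).
\end{equation}
Here $\pl^k$ denotes spatial derivatives of order $k=0,1,2$, the bounds are locally uniform in $t$, and $a(t)>0$ and $b(t)$ are continuous. The functions $u,v$ and their gradients then extend continuously to the world line. We write $u(0)$ for the value at $x=0$ and require $u(0)>0$. The lapse may change sign.

For admissible fields, $N$ is continuous, $\g^{ij}=O(r^4)$ and $\pl\g^{ij}=O(r^3)$. Continuous functions are evaluated at a particle by continuity, which is the rule $r^4\dl(x)=0$ of \cite{Kat}. Therefore $E_A=m_A$ and $\pl_iE_A=0$ at $q_A$, the source in (\ref{epdot}) vanishes, and (\ref{egeo}) becomes
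\begin{equation}\label{egeo2}
 \dot q_A=0,\qquad \dot p_{Ai}=-m_A\,\pl_iN\big|_{q_A}.
\end{equation}
Thus coordinates with zero shift move with the particles, and their relative motion is contained in the metric.

Both sides of (\ref{egam}) have an obvious meaning, and $Q=O(r^2)$. In
\begin{equation}\label{ediv}
 D_iP^i{}_j=\pl_iP^i{}_j-2P\,\pl_j\ln\psi-\tfrac12P^i{}_kh^{kl}\pl_jh_{li}
\end{equation}
the first term is a generalized derivative of a locally integrable function, and the others are $O(r^{-2})$. It remains to define $\sqrt\g R$, $S^i{}_j$ and $\pl_iN|_{q_A}$.

Let $\nabla$, $\bar\triangle$, $\bar R$, $\bar G$ refer to the metric $h$, which also raises their indices, and let $\triangle$ be the flat Laplacian. The usual conformal formulae are
\begin{gather}
 \sqrt\g R=\psi^2\bar R-8\psi\bar\triangle\psi, \label{eR}\\
 G_{ij}=\bar G_{ij}-\frac2\psi(\nabla_i\nabla_j\psi-h_{ij}\bar\triangle\psi)
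 +\frac2{\psi^2}\big(3\nabla_i\psi\nabla_j\psi-h_{ij}|\nabla\psi|^2\big),\notag\\
 D_iD_jN-\g_{ij}D^kD_kN=\nabla_i\nabla_jN-h_{ij}\bar\triangle N
 -\frac2\psi(\nabla_i\psi\nabla_jN+\nabla_j\psi\nabla_iN).\notag
\end{gather}
When $N=\chi/\psi$ is substituted in $S^i{}_j$, all terms with $\psi$ in the denominator cancel. What is left is a symmetric bilinear form:
\begin{multline}\label{eS}
 S^i{}_j(\psi,\chi)=\psi\nabla^i\nabla_j\chi+\chi\nabla^i\nabla_j\psi
 -3(\nabla^i\psi\nabla_j\chi+\nabla^i\chi\nabla_j\psi)\\
 -\dl^i_j\big(\psi\bar\triangle\chi+\chi\bar\triangle\psi
 -2\nabla^k\psi\nabla_k\chi\big)-\psi\chi\,\bar G^i{}_j .
\end{multline}

We define all three quantities by one rule. \emph{Replace $\psi,\chi$ by}
\begin{equation}\label{ereg}
 \psi_\lm=ar^\lm+u,\qquad \chi_\lm=br^\lm+v,
\end{equation}
\emph{compute for large $\re\lm$, and continue analytically to $\lm=-1$.} For (\ref{eR}) and (\ref{eS}), the continuation is taken in ${\cal D}'$. Its existence is shown in the proofs of Theorems \ref{tcon} and \ref{tdyn}. The gradient of $\chi_\lm/\psi_\lm$ at the origin does not depend on $\lm$ for $\re\lm>1$, so that
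\begin{equation}\label{egrad}
 \pl_iN\big|_{q_A}=\pl_i(v/u)(0).
\end{equation}
A \emph{solution} is an admissible field, together with momenta $p_A(t)$, which satisfies (\ref{eham})--(\ref{egeo}) in this sense.

\section{The constraint equations}
We first find the sources which an admissible field produces in the constraints.

\begin{theorem}\label{tcon}
An admissible field satisfies (\ref{eham}), (\ref{emom}) on $\R^3$ if and only if it satisfies the vacuum constraints on $\Sigma$ and, at each particle,
\begin{equation}\label{emp}
 m=2a\,u(0),\qquad
 p_j=-\frac1{8\pi}\lim_{\epsilon\to0}\oint_{r=\epsilon}P^i{}_j\nu_i\,d\sigma .
\end{equation}
The limit exists whenever the vacuum constraints hold.
\end{theorem}
\begin{proof}
By (\ref{eadm}), we have $\bar R=O(r)$ and $\bar\triangle r^\lm=\lm(\lm+1)r^{\lm-2}+O(r^{\re\lm+1})$. Hence
\[
 \psi_\lm^2\bar R-8\psi_\lm\bar\triangle\psi_\lm
 =-8a^2\lm(\lm+1)r^{2\lm-2}-8a\,u(0)\triangle r^\lm+B_\lm,
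\]
where
\begin{equation}\label{erem}
 B_\lm=O(r^{2\re\lm+1})+O(r^{\re\lm-1})+O(1).
\end{equation}
This remainder is a holomorphic function of $\lm$ with values in $L^1_{\rm loc}$ for $\re\lm>-2$. The functional $r^\mu$ has poles only at $\mu=-3,-5,\dots$ \cite{GS}, so the first term vanishes at $\lm=-1$. The second becomes $32\pi a\,u(0)\dl(x)$. Consequently, $B_{-1}$ is the pointwise value of $\sqrt\g R$. Separating the integrable part of (\ref{eham}) from the $\dl$-function gives the assertion for this equation.

If $D_iP^i{}_j=0$ for $r>0$, then (\ref{ediv}) gives $\pl_iP^i{}_j=O(r^{-2})$ pointwise. By Gauss's theorem, the limit in (\ref{emp}) exists. Integrate by parts over $r>\epsilon$ with a test function $\varphi$. Replacing $\varphi$ by $\varphi(0)$ in the boundary term produces an error $O(\epsilon)$. We obtain $D_iP^i{}_j=-8\pi p_j\dl(x)$, with $p_j$ given by (\ref{emp}).
\end{proof}

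We write $F=O_*(r^k)$ if $\pl^lF=O(r^{k-l})$ for all $l\ge0$, and use the same notation at infinity. Admissible data at one moment of time are called \emph{regular} if
\[
 \pl^2u,\ \pl^2v=O_*(1),\qquad h_{ij}-\dl_{ij}=O_*(r^3),\qquad P^i{}_j=O_*(r^{-2}),
\]
and (\ref{einf}) holds with $O_*$ in place of $O$. If no lapse is specified, the conditions on $N$ and $\chi$ are omitted.

\begin{theorem}\label{tdata}
For all masses $m_A>0$, distinct positions $q_A$ and momenta $p_A$, the constraints (\ref{eham}), (\ref{emom}) have a regular solution with $h_{ij}=\dl_{ij}$. If all $p_A=0$, there is exactly one admissible solution of the constraints with $h_{ij}=\dl_{ij}$ and $P^i{}_j=0$.
\end{theorem}
\begin{proof}
Let $r_A:=|x-q_A|$, $\nu_A:=(x-q_A)/r_A$, $r_{AB}:=|q_A-q_B|$. Take the Bowen--York momentum \cite{BY}
\[
 P^i{}_j=-\sum_A\frac3{2r_A^2}\big[p_{Ai}\nu_{Aj}+p_{Aj}\nu_{Ai}
 -(\dl_{ij}-\nu_{Ai}\nu_{Aj})\,p_A\cdot\nu_A\big].
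\]
It is traceless and divergence free on $\Sigma$, and its flux around $q_A$ is $-8\pi p_A$. So (\ref{emom}) holds. For parameters $a_A>0$, put $\psi=1+\sum a_A/r_A+w$. Equation (\ref{eham}) holds on $\Sigma$ if
\begin{equation}\label{elich}
 -\triangle w=\frac18P^i{}_jP^j{}_i\Big(1+\sum_A\frac{a_A}{r_A}+w\Big)^{-7}.
\end{equation}
For $w\ge0$, the right hand side is nonincreasing in $w$ and locally Lipschitz in $x\in\R^3$. It is $O(r_A^3)$ at the particles and $O(|x|^{-4})$ at infinity.

We need a bound on $w$ for small $a_A$. Choose $C$ such that $\frac18P^i{}_jP^j{}_i\le C\sum r_A^{-4}$, and put
\[
 \ell_A:=a_A^{4/3},\qquad \varrho_A:=(r_A^2+\ell_A^2)^{1/2},\qquad
 W_A:=c\,\varrho_A^{-1/4},\qquad c\ge1 .
\]
Differentiation gives $-\triangle W_A\ge\frac3{16}c\,\varrho_A^{-9/4}$. On the other hand,
\[
 r_A^{-4}\Big(\frac{a_A}{r_A}+W_A\Big)^{-7}\le
 \begin{cases}
  a_A^{-4}W_A^{-3}=c^{-3}(\varrho_A/\ell_A)^3\varrho_A^{-9/4},& r_A\le\ell_A,\\
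  r_A^{-4}W_A^{-7}=c^{-7}(\varrho_A/r_A)^4\varrho_A^{-9/4},& r_A\ge\ell_A .
 \end{cases}
\]
Both bounds are at most $4c^{-3}\varrho_A^{-9/4}$. Hence, if $c^4\ge64C/3$, the sum $\sum W_A$ is a supersolution of (\ref{elich}) for all values of the parameters. Zero is a subsolution. Solving on expanding balls, we get a solution $0\le w\le\sum W_A$ on $\R^3$.

By the maximum principle, $w$ is the only nonnegative solution tending to zero at infinity. Uniqueness and elliptic compactness imply that it depends continuously on the $a_A$, locally uniformly in $x$. It is the Newton potential of the right hand side of (\ref{elich}), so $w\in C^2(\R^3)$ and $w=O(|x|^{-1})$. Apply Schauder estimates on dyadic annuli to $w$ at infinity, and to $w$ minus its affine Taylor polynomial at $q_A$. They give $w=O_*(|x|^{-1})$ and $\pl^2w=O_*(1)$, respectively. Thus the data are regular.

By Theorem \ref{tcon}, it remains to solve
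\begin{equation}\label{emass}
 2a_AU_A=m_A,\qquad U_A:=1+\sum_{B\ne A}\frac{a_B}{r_{AB}}+w(q_A).
\end{equation}
If $0<a_B\le m_B/2$ for all $B$, the supersolution gives $1\le U_A\le C'+c\,a_A^{-1/3}$, where $C'$ does not depend on the parameters. Consider the box $\prod_B[\epsilon,m_B/2]$ with small $\epsilon$. The function $2a_AU_A-m_A$ is negative on the face $a_A=\epsilon$ and nonnegative on the opposite face. By the Poincar\'e--Miranda theorem, these $n$ functions have a common zero.

Finally, let $h_{ij}=\dl_{ij}$ and $P^i{}_j=0$. Then $\psi$ is harmonic on $\Sigma$, and admissibility forces $\psi=1+\sum a_A/r_A$. Put $a_A=e^{\xi_A}$. Equations (\ref{emass}) with $w=0$ say that $\xi$ is a critical point of
\begin{equation}\label{econv}
 \sum_Ae^{\xi_A}+\sum_{A<B}\frac{e^{\xi_A+\xi_B}}{r_{AB}}-\frac12\sum_Am_A\xi_A .
\end{equation}
This function has positive definite Hessian, so the critical point is unique.
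\end{proof}

For $n=1$, $p=0$ we get $\psi=1+m/2r$. Thus the solution of the main equation of \cite{Kat} is unique in the admissible class, without any assumption of symmetry. For $n=2$, $p_A=0$, relations (\ref{emass}) were obtained from $\dl$-sources in \cite{JS00}. Solvability of (\ref{elich}) for given $a_A$ is known, and so is the expression $2a_AU_A$ for the mass of a puncture \cite{BB,DF}. The additional point in Theorem \ref{tdata} is that the masses themselves, which are the constants in the action, can be prescribed for arbitrary momenta.

\section{The dynamical equations}
The remaining equations at the particles impose no new conditions.

\begin{theorem}\label{tdyn}
Let an admissible field satisfy equations (\ref{eham})--(\ref{epdot}) without sources on $\R\times\Sigma$. Define $m_A$ and $p_A(t)$ by (\ref{emp}). Then the masses are constant, at each particle
\begin{equation}\label{ecomp}
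 a\,v(0)+b\,u(0)=0,
\end{equation}
and the whole system (\ref{eham})--(\ref{egeo}) holds on $\R^4$.
\end{theorem}
\begin{proof}
Equation (\ref{egam}) gives $\pl_t\psi^6=-NP/2=O(r^{-1})$. Since
\[
 \psi^6=a^6r^{-6}+6a^5u(0)r^{-5}+O(r^{-4}),
\]
both $a$ and $u(0)$ are constant, and so is the mass. The constraints hold by Theorem \ref{tcon}. Equation (\ref{egam}) holds in ${\cal D}'(\R^4)$ because it holds for every $x\in\Sigma$ and its terms are locally bounded.

Let $S_0$ be the form (\ref{eS}) for the flat metric. Direct differentiation yields
\[
 S_0{}^i{}_j(r^\lm,r^\lm)=-4\lm(\lm+1)\,x_ix_j\,r^{2\lm-4}.
\]
Put $\omega:=av+bu$. Since $S$ is symmetric and bilinear,
\begin{equation}\label{ebil}
 S(\psi_\lm,\chi_\lm)=ab\,S(r^\lm,r^\lm)+S(r^\lm,\omega)+S(u,v).
\end{equation}
Therefore
\begin{equation}\label{eSl}
 S^i{}_j(\psi_\lm,\chi_\lm)=-4ab\,\lm(\lm+1)x_ix_jr^{2\lm-4}
 +\omega(0)(\pl_i\pl_j-\dl_{ij}\triangle)r^\lm+B'_\lm,
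\end{equation}
where $B'_\lm$ satisfies (\ref{erem}). The functional $r^\mu$ is regular at $\mu=-6$. Hence the continuation to $\lm=-1$ exists, and the first term disappears.

Now take $\lm=-1$ and $r>0$ in (\ref{ebil}). Replacing $h$ by the flat metric, and $\omega$ by its affine Taylor polynomial, changes the result by $O(r^{-1})$. With $\omega_j:=\pl_j\omega(0)$, we get
\begin{equation}\label{eSp}
 S^i{}_j=\big(\omega(0)+\omega_kx_k\big)\frac{3\nu_i\nu_j-\dl_{ij}}{r^3}
 +\frac{3(\nu_i\omega_j+\nu_j\omega_i)-2\dl_{ij}\nu_k\omega_k}{r^2}+O(r^{-1}).
\end{equation}
For $r>0$, the vacuum equation (\ref{epdot}) means that
\begin{equation}\label{eint}
 P^i{}_j(t_2)-P^i{}_j(t_1)=\int_{t_1}^{t_2}\Big(S^i{}_j+\frac12NQ\dl^i_j\Big)dt .
\end{equation}
The left hand side is $O(r^{-2})$. So the continuous function $\omega(0)$ has zero integral over every time interval, which proves (\ref{ecomp}). By (\ref{eSl}), the functional $S^i{}_j$ now coincides with the pointwise expression, which is $O(r^{-2})$. Hence (\ref{eint}) implies (\ref{epdot}) in ${\cal D}'(\R^4)$.

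It remains to derive the geodesic equation. From (\ref{eSp}) and (\ref{ecomp}),
\[
 S^i{}_j\nu_i=\frac{3(\omega_j+\nu_j\nu_k\omega_k)}{r^2}+O(r^{-1}),\qquad
 \oint_{r=\epsilon}S^i{}_j\nu_i\,d\sigma=16\pi\omega_j+O(\epsilon).
\]
Take the flux of (\ref{eint}) and let $\epsilon\to0$. Using $b=-av(0)/u(0)$, we find
\begin{equation}\label{eforce}
 \dot p_j=-2\big(a\,\pl_jv+b\,\pl_ju\big)(0)=-2a\,u(0)\,\pl_j(v/u)(0).
\end{equation}
By (\ref{egrad}) and (\ref{emp}), this is (\ref{egeo2}).
\end{proof}

The derivation of (\ref{eforce}) uses only the smooth field at $r>0$. So the value (\ref{egrad}) of the gradient of the lapse is the only one compatible with the field equations.

In post-Newtonian calculations, regularization is also applied to $\g^{ij}(q_A)$ and gives a nonzero value \cite{SJ}. We follow \cite{Kat} and use the actual limit, which is zero. This value enters the equations only multiplied by $p_A$. The difference therefore disappears for the solutions of Theorem \ref{tmain} with zero initial momenta, where $p_A(t)\equiv0$.

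\section{Construction of the solution}
Condition (\ref{ecomp}) on the initial lapse is necessary for a solution to exist. We show that it is also sufficient.

\begin{theorem}\label{tevol}
Let regular data $(\g_0,P_0,N_0)$ satisfy the constraints (\ref{eham}), (\ref{emom}) and condition (\ref{ecomp}). Then there is a solution on $\R^4$ with these initial values. If $\inf N_0>0$, it can be chosen so that $N>0$ and $\R\times\Sigma$ is the maximal globally hyperbolic vacuum development of the data. Every solution with $N>0$ and the same $\g_0,P_0$ embeds isometrically in this development.
\end{theorem}
\begin{proof}
By Theorem \ref{tdyn}, it suffices to construct an admissible vacuum field on $\R\times\Sigma$.

\emph{1. An approximate solution.} Fix a smooth positive function $N_*$ on $\Sigma$ which equals $1$ near infinity and
\begin{equation}\label{enstar}
 N_*=\frac{a/r-u}{a/r+u}
\end{equation}
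near each particle, with $a,u$ taken from the initial data. The manifold $\Sigma$ has $n+1$ ends. Near a particle, we use coordinates $y=a^2x/r^2$ and put $d=4$. At infinity, we use $y=x$ and put $d=2$. Let $\rho:=|y|$. In Steps 1--4, estimates in terms of $\rho$ refer to components and derivatives in the coordinates $y$.

The Jacobian matrix of the inversion is $(a/r)^2J$, where $J_{ij}=\dl_{ij}-2\nu_i\nu_j$ is orthogonal. In the coordinates $y$, the metric is thus
\begin{equation}\label{einv}
 (1+ru/a)^4\,JhJ=\Big(1+\frac m{2\rho}\Big)^4\dl+O(\rho^{-2}).
\end{equation}
Also, $O_*(r^k)$ is the same as $O_*(\rho^{-k})$. Put $f:=N_0/N_*$. In every end,
\begin{equation}\label{edec}
 \g_0-\dl,\ N_*-1=O_*(\rho^{-1}),\qquad K_0=O_*(\rho^{-d}),\qquad
 \pl f=O_*(\rho^{1-d}).
\end{equation}
To check the last relation near a particle, write
\[
 f-\frac ba=\frac{av+bu}{a\,(a/r-u)} .
\]
This is $O_*(r^2)$ by (\ref{ecomp}). In particular, $f$ is bounded.

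The metric
\[
 \hat g:=N_*^2dt^2-(\g_0-2tN_*K_0)
\]
induces the data $(\g_0,K_0)$ at $t=0$. Write $F=O_b(\rho^{-k})$ if $F$ and all its derivatives are $O(\rho^{-k})$ on bounded time intervals. We claim that
\begin{equation}\label{eric}
 \operatorname{Ric}(\hat g)=O_b(\rho^{-d-1}).
\end{equation}
The term with $K_0$ is linear in $t$, so by (\ref{edec}) its contribution is of this order. It remains to consider the static metric $N_*^2dt^2-\g_0$. At infinity, the claim follows from (\ref{edec}). Near a particle, the nonzero components of its Einstein tensor are, up to sign, $R/2$ and $S^i{}_j/(N_*\psi^6)$. The constraint gives $R=O_*(r^8)$. By the symmetry of $S$ and the identity $S_0(1/r,1/r)=0$,
\[
 S(a/r+u,\,a/r-u)=a^2S(1/r,1/r)-S(u,u)=O_*(r^{-1}).
\]
Since $\psi^{-6}=O_*(r^6)$, this proves (\ref{eric}).

\emph{2. An exact solution.} We use the standard hyperbolic reduction and local theory of quasilinear wave equations \cite{HE,CB}; compare also \cite{COM}. Put $g=\hat g+e$, and impose the gauge $V^\alpha:=g^{\beta\kappa}(\Gamma-\hat\Gamma)^\alpha_{\beta\kappa}=0$. The reduced vacuum equations have the form
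\[
 (\hat g+e)^{\alpha\beta}\pl_\alpha\pl_\beta e=F(t,y,e,\pl e),
\]
where $F(t,y,0,0)$ is a constant multiple of $\operatorname{Ric}(\hat g)$. We take $e=\pl_te=0$ at $t=0$. Then $V=0$ initially, and the constraints and the Bianchi identity imply that the solution is a vacuum metric.

Fix $L\ge1$ and consider the truncated cone
\[
 |t|\le L,\qquad |y-y_0|\le1+2(L-|t|),
\]
with large $\rho_0=|y_0|$. On it, $\hat g$ is close to the Minkowski metric, and each derivative of $F$ is bounded independently of $y_0$ for small $e,\pl e$. Let $I_k(t)$ be the $H^k$ norm of $(e,\pl e)$ on a cross section. As long as $I_3$ is small, the energy estimates and (\ref{eric}) give
\[
 I_k(t)\le C_{k,L}\Big|\int_0^t\big(I_k(t')+\rho_0^{-d-1}\big)dt'\Big|,\qquad k\ge3 .
\]
By Gronwall's inequality for $k=3$ and continuation, the solution exists on the whole cone if $\rho_0$ exceeds some $\rho_L$. The same inequality then gives $I_k=O(\rho_0^{-d-1})$ for every $k$. Higher time derivatives are estimated from the equation.

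By uniqueness in domains of dependence, these solutions agree with each other, and with the short-time solution over the remaining compact part of $\Sigma$. We obtain a vacuum metric $g$ on
\[
 {\cal U}=\{|t|<T_0\}\cup\bigcup_{L=1}^\infty\{|t|<L,\ \rho>\rho_L\},\qquad
 g-\hat g=O_b(\rho^{-d-1}).
\]
After decreasing $T_0$ and increasing $\rho_L$, the metric $g$ is uniformly close on $\cal U$ to $N_*^2dt^2-\g_0$.

\emph{3. Slices for all times.} Choose a smooth function $T>0$ on $\Sigma$ which tends to infinity in every end, such that $\{|t|\le|f|T\}\subset{\cal U}$ and $T|df|+|f||dT|$ is uniformly small in the metric $\g_0$. Since $f$ is bounded and $|df|\to0$, it suffices to take $T$ equal to a small constant on a large compact set and to let it grow slowly. Let $\theta:\R\to(-1,1)$ be an odd diffeomorphism, concave on $[0,\infty)$, with $\theta(z)=z$ for $|z|\le1/2$. Then $|\theta-z\theta'|\le1$. Consider the graphs
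\[
 t=\tau(s,x):=f\,T\,\theta(s/T),\qquad s\in\R .
\]
They lie in $\cal U$ and are spacelike, because $|d_x\tau|\le T|df|+|f||dT|$. For bounded $s$, we have $\tau=sf$ outside a compact set.

Decompose the vector $(\pl_s\tau)\pl_t$ into a lapse $N$ and a shift $\beta$. At $s=0$, $N=fN_*=N_0$. The shift is bounded and $\g_0$ is complete, so the flow $Y_s$ of $-\beta$ exists for all $s$. Composing the graphs with $Y_s$, we get a family of spacelike embeddings of $\Sigma$ with zero shift. The induced fields satisfy the vacuum equations (\ref{eham})--(\ref{epdot}) with time $s$. Indeed, these equations follow from the Gauss--Codazzi and normal variation formulae, which hold for either sign of $N$ and at its zeros.

\emph{4. Admissibility.} Let $\cal Z$ be the set of functions which are $O(\rho^{-d})$ and whose spatial derivatives of all positive orders are $O(\rho^{-d-1})$, locally uniformly in $s$. Before the flow is applied, the graph $t=sf$ has
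\begin{align*}
 \g&=\g_0-2sfN_*K_0-s^2N_*^2\,df\otimes df+O_b(\rho^{-d-1}),\\
 N&=f\,\big[g^{-1}(dt-s\,df,\,dt-s\,df)\big]^{-1/2},\\
 \g_{ij}\beta^j&=-sfN_*^2\,\pl_if+O_b(\rho^{-d-1}).
\end{align*}
Its extrinsic curvature is a bounded multiple of the tangential part of the Hessian of $t-sf$. Using (\ref{edec}), we find
\begin{equation}\label{eZ}
 \g-\g_0\in{\cal Z},\qquad N-N_0\in{\cal Z},\qquad K_{ij}=O(\rho^{-d}),
\end{equation}
together with $\beta=O(\rho^{1-d})$ and $\pl\beta\in\cal Z$. Differentiating the equation of the flow and applying Gronwall's inequality gives $Y_s-y=O(\rho^{1-d})$ and $\pl Y_s-1\in\cal Z$. Since $\pl\g_0$ and $\pl N_0$ are $O_*(\rho^{-2})$, relations (\ref{eZ}) remain true after the flow is applied. At infinity, they imply (\ref{einf}).

Near a particle, $\pl_x=O(\rho^2)\pl_y$ and $\pl_x^2=O(\rho^4)\pl_y^2+O(\rho^3)\pl_y$. Every $Z\in\cal Z$ therefore satisfies
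\[
 Z=O(r^4),\qquad \pl_xZ=O(r^3),\qquad \pl_x^2Z=O(r).
\]
By (\ref{eZ}), in the coordinates $x$ we have
\begin{equation}\label{echange}
 \psi=\psi_0+\psi_0Z_1,\qquad \chi=\chi_0+\psi_0Z_2,\qquad h=h_0+JZ_3J,\qquad Z_i\in{\cal Z},
\end{equation}
and $P^i{}_j=O(r^{-6}\cdot r^4)$. This proves (\ref{eadm}), with constant $a,b$, except for the bound on $P$. For that, take the trace of the vacuum equation (\ref{epdot}):
\[
 \dot P=-2(\psi\bar\triangle\chi+\chi\bar\triangle\psi)+\tfrac12\psi\chi\bar R+\tfrac32NQ .
\]
For $r>0$, the functions $\bar\triangle\psi$ and $\bar\triangle\chi$ are bounded, and $\bar R=O(r)$. So $\dot P=O(r^{-1})$, and the initial bound on $P$ is preserved. The first assertion of the theorem is proved.

\emph{5. Uniqueness and maximality.} Consider any solution with $N>0$. On bounded time intervals, $N$ is bounded and $\g$ is uniformly equivalent to the complete metric $\g_0$. Hence time takes all real values on every inextendible causal curve, and $\R\times\Sigma$ is a globally hyperbolic development of the data. By the theorem of Choquet-Bruhat and Geroch \cite{CBG}, all such developments embed isometrically in one maximal development $\cal M$. This is the last assertion.

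Let $\inf N_0>0$. The solution of Step 3 has $N>0$, and we regard it as an open subset of $\cal M$. For every compact set ${\cal C}\subset\cal M$, the sets $J^\mp({\cal C})\cap J^\pm(\Sigma)$ are compact, where $J^\pm$ denote causal future and past. As the lines $x={\rm const}$ are timelike, it follows that the slabs $|s|\le L$ are closed in $\cal M$. So $s$ extends continuously to $\cal M$ if we give it the values $\pm\infty$ on the rest of $J^\pm(\Sigma)$.

There is a positive integrable weight on $\cal M$ for which the weighted volume of $J^+(z)$ is a $C^1$ function of $z$ with timelike gradient \cite[Theorem 1.1 and its proof]{CGM}. By the compactness just noted, this volume tends to zero when $z$ leaves compact subsets of $J^+(\Sigma)$. Take minus its logarithm, smooth it, and add a constant. We get a smooth time function $\Theta$ with timelike gradient, which is proper and at least $2$ on $J^+(\Sigma)$.

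Let $\eta$ be smooth, even and convex, with $\eta(z)=|z|$ for $|z|\ge1$. On $J^+(\Sigma)$, define the smoothed minimum
\[
 \tilde s:=\tfrac12\big(s+\Theta-\eta(s-\Theta)\big).
\]
It equals $s$ where $s\le\Theta-1$, in particular near $\Sigma$. It equals $\Theta$ where $s\ge\Theta+1$, and we give it this value also where $s=\infty$. Thus $\tilde s$ is smooth. Its gradient is a convex combination of those of $s$ and $\Theta$, and so is timelike. Moreover, $\tilde s\ge\min(s,\Theta)-1/2$. Both $s$ and $\Theta$ tend to infinity along future inextendible causal curves, and hence so does $\tilde s$.

Do the same in $J^-(\Sigma)$. The gradient flow of $\tilde s$ identifies $\cal M$ with $\R\times\Sigma$, with time $\tilde s$, zero shift and positive lapse. On the slab $0\le\tilde s\le L$, we have $\tilde s=s$ outside the compact set where $\Theta\le L+2$, and likewise in the past. For bounded times, the new fields therefore coincide with those of Step 4 far out in every end. Consequently, they are admissible.
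\end{proof}

We can now state the main result.

\begin{theorem}\label{tmain}
For any $n\ge1$, masses $m_A>0$, distinct positions $q_A$ and initial momenta $p_A$, the system (\ref{eham})--(\ref{egeo}) has a solution on $\R^4$ with $N>0$. Off the world lines, its metric is smooth and Lorentzian, and is the maximal globally hyperbolic vacuum development of its initial data. Every solution with positive lapse and the same initial $\g_{ij}$, $P^i{}_j$ is isometric to a part of it. The slices can be chosen so that the $p_A$ are constant.
\end{theorem}
\begin{proof}
Take the data of Theorem \ref{tdata} and $N_0=N_*$. By (\ref{enstar}), $b=a$ and $v=-u$. So (\ref{ecomp}) holds, and Theorem \ref{tevol} applies. By (\ref{echange}), $v/u=-1+O(r^3)$ at all times, and (\ref{eforce}) gives $\dot p_A=0$.
\end{proof}

\section{Relation to the Schwarzschild solution and to Newton's law}
By (\ref{einv}), the mass $m_A$ in the source is the ADM mass of the end of $\Sigma$ at $q_A$. It thus has an invariant meaning. The solution of \cite{Kat} is
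\begin{equation}\label{eschw}
 \psi=1+\frac m{2r},\qquad \chi=1-\frac m{2r},\qquad h_{ij}=\dl_{ij},\qquad P^i{}_j=0 .
\end{equation}
It is admissible, with $a=-b=m/2$ and $u=v=1$. By Theorem \ref{tdyn}, it satisfies the stronger equation (\ref{epdot}), and it satisfies the geodesic equation without averaging.

\begin{theorem}\label{tstat}
If a solution with $n\ge1$ particles does not depend on time and has $P^i{}_j=0$, then $n=1$ and $(\g,N)$ is isometric to (\ref{eschw}) with $m=m_1$.
\end{theorem}
\begin{proof}
On $\Sigma$, the equations reduce to $R=0$, $D^kD_kN=0$ and $D_iD_jN=NR_{ij}$. So $N$ is a bounded nonzero static potential. A complete connected asymptotically flat 3-manifold without boundary, with finitely many ends, which has such a potential is either Euclidean space or the two-ended spatial Schwarzschild manifold of positive mass \cite{MT}. By (\ref{eadm}), (\ref{einf}) and (\ref{einv}), this applies to $\Sigma$, which has $n+1\ge2$ ends. Hence $n=1$, and the mass is $m_1$.

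The harmonic function $N$ has limits at both ends. By the maximum principle, it is a linear combination of $1$ and the lapse of (\ref{eschw}). A nonzero constant is not a static potential, because $R_{ij}\ne0$. The condition $N\to1$ at infinity fixes the remaining coefficient.
\end{proof}

For $n=1$ and $p=0$, Theorem \ref{tmain} gives the maximal development of the slice (\ref{eschw}). Thus the whole Kruskal--Szekeres manifold is the field of a point particle in the same sense. In this solution the metric does not degenerate, and geodesics cross the horizons in the ordinary way. A different continuation, which keeps the degenerate metric, was proposed in \cite{Kat2}.

The momenta $p_A(t)$ depend on the slicing. To compare with Newton's theory, we take the maximal lapse, found for two particles in \cite{JS02}.

\begin{theorem}\label{tnewt}
Let $\psi=1+\sum a_A/r_A$ be the data of Theorem \ref{tdata} with all $p_A=0$. Regard their total ADM energy ${\cal E}=2\sum a_A$ as a function of the masses and positions. There are unique numbers $z_A$ for which $\chi=1-\sum z_Aa_A/r_A$ is the initial value of a solution with these data. For such a solution,
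\[
 \dot p_A(0)=2\sum_{B\ne A}a_Aa_B(z_A+z_B)\frac{\pl}{\pl q_A}\frac1{r_{AB}}
 =-\frac{\pl{\cal E}}{\pl q_A}.
\]
\end{theorem}
\begin{proof}
By Theorems \ref{tdyn} and \ref{tevol}, a solution exists exactly when (\ref{ecomp}) holds, that is,
\begin{equation}\label{ez}
 U_Az_A+\sum_{B\ne A}\frac{a_Bz_B}{r_{AB}}=1,\qquad
 U_A=1+\sum_{B\ne A}\frac{a_B}{r_{AB}} .
\end{equation}
The matrix of this system is strictly diagonally dominant, so it is invertible. The first formula for $\dot p_A(0)$ is (\ref{eforce}).

The $a_A$ depend smoothly on the positions, since the Hessian of (\ref{econv}) is positive definite. Differentiating $2a_AU_A=m_A$ at fixed masses gives
\[
 U_A\,da_A+a_A\sum_{B\ne A}\Big(\frac{da_B}{r_{AB}}+a_B\,d\frac1{r_{AB}}\Big)=0 .
\]
Multiply by $z_A$, sum over $A$, and use (\ref{ez}). The result is
\[
 \sum_Ada_A=-\sum_{A<B}a_Aa_B(z_A+z_B)\,d\frac1{r_{AB}},
\]
which proves the second formula.
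\end{proof}

This force is exact at all separations. When all $r_{AB}\to\infty$, we have $a_A\to m_A/2$ and $z_A\to1$. The coefficient of $\pl r_{AB}^{-1}/\pl q_A$ then tends to Newton's value $m_Am_B$.

The example also shows that averaging over a sphere, which suffices in \cite{Kat}, cannot be the general rule. For every admissible field,
\[
 \pl_iN=\frac{a\,v(0)-b\,u(0)}{a^2}\,\nu_i+O(r),
\]
so the averaged force always tends to zero, whereas the field equations here require a nonzero force.

\section{Conclusion}
We have proved that the Hamiltonian Einstein equations with the $\dl$-type sources of any number of particles, together with their geodesic equations, have exact solutions for all positive masses, positions and momenta. Within the admissible class, solutions are the same as vacuum fields with one additional asymptotically flat end for each particle. The masses are the ADM masses of these ends, and the equations of motion are consequences of the vacuum equations.

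The results refer to the class and the regularization of Section \ref{sdef}. We do not claim that this class is the largest possible one, or that other regularizations give the same sources. For $n\ge2$, the solution comes from an existence theorem and is not given in closed form. It covers the entire maximal development, but this does not make it geodesically complete, as the Kruskal--Szekeres case shows. Particles with spin or charge are not considered here.

\end{document}
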